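\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Qtn}[Thm]{Question}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\FinLink}{\textup{\textbf{(FinLink)}}}

\begin{document}

\title[Centres of PI Hopf algebras]{The centre and the finite dual of a noetherian PI Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebra, polynomial identity, centre, finite dual}
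\subjclass[2020]{Primary 16T05; Secondary 16R20, 16P40}

\begin{abstract}
Brown asked whether a noetherian Hopf algebra $H$ satisfying a polynomial identity is a finite module over its centre, at least when $H$ is semiprime. The answer is shown to depend on the ground field. Over $\Fpbar$ it is positive for every affine noetherian PI Hopf algebra, semiprime or not, and the finite dual $H^{\circ}$ is then a union of finite dimensional Hopf subalgebras. Over every other algebraically closed field it is negative, even for prime algebras of Gelfand-Kirillov dimension two. The positive result is obtained by splitting $H^{\circ}$ into components indexed by orbits of simple modules, and proving that over $\Fpbar$ these orbits are finite.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{question}
Let $H$ be an affine noetherian Hopf algebra over an algebraically closed field $k$, and suppose that $H$ satisfies a polynomial identity (PI). The familiar algebras of this kind, such as enveloping algebras in positive characteristic and quantum groups at roots of unity, are finite modules over their centres. Brown asked whether this is always so \cite[Question E]{Br98}, \cite[Question C(i)]{Br07}. A construction of Gelaki and Letzter \cite[Remark 3.9]{GL} shows that in characteristic 0 it is not. The question was then restricted to semiprime algebras, which is the form it takes in Goodearl's survey \cite{Go}, and Brown and Couto list it as open in \cite[\S2.2]{BC}. The answer is known to be positive when $H$ has finite global dimension \cite{SZ,WZ}, when $H$ is semiprime of Gelfand-Kirillov dimension one \cite{SSW}, and when $H$ is commutative-by-finite \cite[\S2.2]{BC}.

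Here the question is answered over every algebraically closed field, with and without the semiprime hypothesis. There is a parallel with the work of Brown, Couto and Jahn \cite{BCJ}. For $H$ finite over a normal commutative Hopf subalgebra $A$, they analyse the finite dual $H^{\circ}$ by means of a Hopf subalgebra concentrated at the identity, the \emph{tangential component}, and a family of subcoalgebras indexed by finite orbits in the maximal spectrum of $A$. We show that components and orbits of this kind can be defined when there is no subalgebra $A$. We then work in the opposite direction, and use the orbits to construct a large commutative subalgebra. The hypothesis which makes this possible is explained in \S\ref{hyp}, and the main theorem follows in \S\ref{mainsec}.

\subsection{Closed sets and linked modules}\label{hyp}
Write $\Irr H$ for the set of isomorphism classes of simple $H$-modules. These modules are finite dimensional. Call a subset $\FF$ of $\Irr H$ \emph{closed} if
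\begin{itemize}
\item the trivial module $k$ belongs to $\FF$;
\item all composition factors of $Y\otimes Y'$ belong to $\FF$ when $Y,Y'\in\FF$;
\item a simple module $Y$ belongs to $\FF$ if and only if its dual $Y^{\ast}$ does.
\end{itemize}
For instance, the simple modules over a quotient Hopf algebra of $H$ form a closed set. Put
$$\LL(H)\;:=\;\{Y\in\Irr H:\Ext^1_H(k,Y)\neq0\}.$$
This set is finite by Lemma \ref{links}. The hypothesis we need is
$$\FinLink\qquad \LL(H)\textit{ is contained in a finite closed subset of }\Irr H.$$

\subsection{Main theorem}\label{mainsec}
The first two parts of the following result are restated more fully as Theorem \ref{full}.

\begin{Thm}\label{main}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item If $k$ has positive characteristic, then every affine noetherian PI Hopf $k$-algebra satisfying $\FinLink$ is a finite module over its centre.
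\item If $k=\Fpbar$, then every affine noetherian PI Hopf $k$-algebra $H$ satisfies $\FinLink$, and so is a finite module over its centre. Moreover, $H^{\circ}$ is a directed union of finite dimensional Hopf subalgebras.
\item If $k$ is not algebraic over a finite field, there is a prime affine noetherian PI Hopf $k$-algebra of Gelfand-Kirillov dimension two which is not a finite module over its centre, nor over any other commutative normal subalgebra.
\end{enumerate}
\end{Thm}

Thus Brown's question has a positive answer precisely when $k=\Fpbar$, whether it is asked for all algebras, for semiprime algebras or for prime algebras. Huang, Tang, Wang and Zhang have recently shown that noetherian PI Hopf algebras are affine \cite{HTWZ}; given their theorem, the word ``affine'' can be deleted. Part (3) also gives a negative answer to \cite[Question D]{Br07}, which asks for a commutative normal right coideal subalgebra over which $H$ is finite. By \cite{SSW} the dimension in (3) cannot be lowered. Part (1) fails in characteristic 0, even for prime algebras; see \S\ref{unipotent}.

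Part (3) is much the easiest. Its examples are variations on those of Gelaki and Letzter, adjusted so as to be prime and to cover every field where they can exist. The substance of the paper is (1) and (2).

Several ideas are borrowed. The finiteness of the orbits rests on a theorem on commensurable subgroups due to Schlichting \cite{Sch} and to Bergman and Lenstra \cite{BL}. The module used for averaging in \S\ref{average} is the regular element of Frobenius-Perron theory \cite[\S3.3]{EGNO}. Characteristic polynomials were used to produce invariants of Hopf actions by Skryabin \cite{Sk04}. The relation between the trace ring and links of prime ideals is studied in \cite{BW}, and the descent of $p$th powers across a conductor is familiar from the construction of quotients in positive characteristic \cite{Ko}.

\subsection{Layout of the paper}
The facts we need about PI algebras are collected in \S\ref{basics}. Orbits are defined, and $H^{\circ}$ is decomposed, in \S\ref{dual}; this works over any $k$. In \S\ref{finite} we prove that over $\Fpbar$ every finite set of simple modules lies in a finite closed set. In \S\ref{central} finite orbits are turned into central elements, assuming only that the characteristic is positive. The short \S\ref{final} deduces parts (1) and (2) of Theorem \ref{main}. Part (3) is proved in \S\ref{examples}, which can be read independently.

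\subsection{Notation}
The field $k$ is always algebraically closed. Modules are left modules, and \emph{affine} means finitely generated as an algebra. The coproduct, counit and antipode of $H$ are $\Delta$, $\epsilon$ and $S$, and $H^+=\ker\epsilon$. A subalgebra is \emph{normal} if it is stable under the left and right adjoint actions, the left one being $(\ad_{\ell}h)(a)=\sum h_1aS(h_2)$. For an element $z$ of a ring, $\ad z$ is the ordinary commutator $x\mapsto zx-xz$. In characteristic $p$ the letters $q$ and $q'$ denote powers of $p$.

\section{Affine noetherian PI Hopf algebras}\label{basics}

\subsection{Basic properties}
The following results are known.

\begin{Thm}\label{facts}
Let $R$ be an affine PI algebra over an algebraically closed field.
\begin{enumerate}
\item The simple $R$-modules are finite dimensional, of dimension bounded in terms of the degree of an identity of $R$.
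\item If $R$ is integral over a central subalgebra $Z$, then $R$ is a finite $Z$-module and $Z$ is affine.
\item If $R$ is prime, each non-zero ideal contains a non-zero central element. The quotient ring $Q(R)$ is central simple over the fraction field $L$ of the centre of $R$, and the transcendence degree of $L$ is the classical Krull dimension of $R$.
\item If $R$ is prime, there is an integrally closed affine domain $C$ with fraction field $L$ such that the subring $T=RC$ of $Q(R)$ is a finite $C$-module, and some non-zero ideal of $T$ is contained in $R$.
\end{enumerate}
Suppose for (5)--(7) that $R$ is also noetherian.
\begin{enumerate}
\item[(5)] The Jacobson radical of $R$ is nilpotent.
\item[(6)] The ideals of finite codimension in $R$ have intersection zero.
\item[(7)] If $R$ is a Hopf algebra, its antipode is bijective.
\end{enumerate}
\end{Thm}

\begin{proof}
For (1), (2), (3) and (5) see \cite[\S\S13.3, 13.6, 13.8--13.10]{MR}. Part (6) follows from \cite{An}, and (7) is \cite[Corollary 2]{Sk06}.

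For (4), recall from \cite[\S13.9]{MR} that the trace ring of $R$ is a finite module over its affine centre $C_0$, equals $RC_0$, and has a non-zero ideal $J_0$ contained in $R$. Let $C$ be the normalisation of $C_0$, and choose $0\neq u\in C_0$ with $uC\subseteq C_0$. Then $uCJ_0$ is an ideal of $T$ contained in $R$.
\end{proof}

\subsection{Further notation}\label{standing}
Until the end of \S\ref{final}, $H$ is an affine noetherian PI Hopf $k$-algebra. For an algebraically closed field $\Omega\supseteq k$ write $H_{\Omega}=\Omega\otimes_kH$, and regard $\Irr H$ as a subset of $\Irr H_{\Omega}$ by extending scalars. Closed subsets of $\Irr H_{\Omega}$ are defined as in \S\ref{hyp}; a closed subset of $\Irr H$ is one of them. Multilinear identities pass from $H$ to $H_{\Omega}$. So by Theorem \ref{facts}(1) we can fix an integer $D$ such that
$$\dim_{\Omega}M\;\leq\;D\qquad\text{for all }\Omega\text{ and all }M\in\Irr H_{\Omega}.$$

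The dual $M^{\ast}$ of a finite dimensional module is formed using $S$. Since $S$ is bijective, $M\mapsto M^{\ast}$ permutes $\Irr H_{\Omega}$. There are natural isomorphisms \cite[\S2.10]{EGNO}
\begin{equation}\label{adj}
\begin{aligned}
\Hom(U\otimes M,V)&\cong\Hom(U,V\otimes M^{\ast}),\\
\Hom(M^{\ast}\otimes U,V)&\cong\Hom(U,M\otimes V).
\end{aligned}
\end{equation}
Tensoring is exact, so the same isomorphisms hold for $\Ext^1$.

\section{The finite dual}\label{dual}

\subsection{The commutative-by-finite case}
Suppose for a moment that $H$ is finite over a normal commutative Hopf subalgebra $A$, and let $\overline{H}=H/A^+H$. The tangential component $W(H^{\circ})$ of \cite[\S4]{BCJ} consists of the functionals which kill a power of $A^+H$. Equivalently, it is spanned by the matrix coefficients of the finite dimensional modules whose composition factors lie in the closed set $\Irr\overline{H}$. This second description does not mention $A$. Below, an arbitrary closed set plays a role like that of $\Irr\overline{H}$, and acts on simple modules by tensor product; compare the action on maximal ideals used in \cite[\S5]{BCJ}.

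\subsection{Orbits in $\Irr H$}

\begin{Def}
Let $\FF\subseteq\Irr H_{\Omega}$ be closed and let $M\in\Irr H_{\Omega}$. The \emph{$\FF$-orbit} $\FF M$ is the set of composition factors of the modules $Y\otimes M$, for $Y\in\FF$. The set $M\FF$ is defined in the same way from the modules $M\otimes Y$.
\end{Def}

The isomorphisms (\ref{adj}) see only submodules and quotients, so it is not evident that the orbits form a partition. The bound $D$ allows this to be proved by a maximum principle.

\begin{Lem}\label{partition}
Let $\FF\subseteq\Irr H_{\Omega}$ be closed.
\begin{enumerate}
\item The sets $\FF M$ partition $\Irr H_{\Omega}$, and $\FF$ is one of them.
\item The same is true of the sets $M\FF$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The relation $M'\in\FF M$ is reflexive and transitive because $\FF$ is closed, and $\FF k=\FF$. To prove symmetry, let $M'\in\FF M$ and put $\mathcal{U}=\FF M'$. We must show that $M\in\mathcal{U}$.

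For a finite dimensional module $V$, let $\nu(V)$ be the sum of the dimensions of the composition factors of $V$ lying in $\mathcal{U}$, counted with multiplicity. As $Y$ runs through $\FF$, the fraction $\nu(Y\otimes M)/\dim Y$ has numerator at most $D^2$ and denominator at most $D$. So it attains a maximum $\psi$, say at $Y_0$. Let $Y\in\FF$. All composition factors of $Y\otimes Y_0$ are in $\FF$, and $\nu$ is additive, so
\begin{equation}\label{max}
\nu(Y\otimes Y_0\otimes M)\;\leq\;\psi\dim Y\dim Y_0\;=\;\dim Y\cdot\nu(Y_0\otimes M).
\end{equation}
The left side of (\ref{max}) is the sum of the numbers $\nu(Y\otimes N)$ over the composition factors $N$ of $Y_0\otimes M$. If $N\in\mathcal{U}$ then $\nu(Y\otimes N)=\dim Y\dim N$, so these factors alone contribute the right side. Hence every composition factor $N$ of $Y_0\otimes M$ outside $\mathcal{U}$ satisfies $\FF N\cap\mathcal{U}=\emptyset$.

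Now take $N$ to be a simple submodule of $Y_0\otimes M$. By (\ref{adj}), $M$ is a quotient of $Y_0^{\ast}\otimes N$. Thus $\FF N$ contains $M$, and therefore also $M'\in\mathcal{U}$. It follows that $N\in\mathcal{U}$, and then $M\in\FF N\subseteq\mathcal{U}$.

(2) Reverse the tensor factors. In the last step take $N$ to be a simple quotient of $M\otimes Y_0$, so that $M$ embeds in $N\otimes Y_0^{\ast}$.
\end{proof}

\subsection{Decomposition of $H^{\circ}$}
The next lemma is a case of the known local finiteness of links in noetherian PI rings. The proof is short, so we include it.

\begin{Lem}\label{links}
The set $\LL(H)$ is finite.
\end{Lem}

\begin{proof}
Suppose not, and choose an ideal $P$ maximal among those which annihilate infinitely many members of $\LL(H)$. A simple module killed by a product of two ideals is killed by one of them, so $P$ is prime. Clearly $P\neq H^+$. The bimodule $V=(P\cap H^+)/PH^+$ is finitely generated on the right and is killed on the right by $H^+$, so it is finite dimensional.

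Let $0\to Y\to E\to k\to0$ be a non-split sequence with $Y$ simple and $PY=0$. Then $H^+E\subseteq Y$ and $PH^+E=0$. If $(P\cap H^+)E\neq0$, then $Y$ is a quotient of the left module $V$, which leaves finitely many possibilities for $Y$.

Suppose instead that $(P\cap H^+)E=0$. If $P\not\subseteq H^+$, then $E$ is a module over $H/P\times k$ and the sequence splits. So $P\subsetneq H^+$ and $PE=0$. By Theorem \ref{facts}(3) we can fix $c\in H^+\setminus P$ which is central modulo $P$. If $c$ acted on $Y$ as a non-zero scalar, its kernel on $E$ would split the sequence. Hence $Y$ is killed by the ideal $P+Hc$. By the maximality of $P$ there are again only finitely many such $Y$, a contradiction.
\end{proof}

For $\OO\subseteq\Irr H$, let $H^{\circ}_{\OO}$ be the subcoalgebra of $H^{\circ}$ spanned by the matrix coefficients of the finite dimensional modules with all composition factors in $\OO$.

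\begin{Thm}\label{decomp}
Let $\FF$ be a closed subset of $\Irr H$ containing $\LL(H)$.
\begin{enumerate}
\item If $M,N\in\Irr H$ and $\Ext^1_H(M,N)\neq0$, then $N\in\FF M$.
\item The simple modules in a block of a finite dimensional factor algebra of $H$ lie in a single $\FF$-orbit.
\item $H^{\circ}=\bigoplus_{\OO}H^{\circ}_{\OO}$, where $\OO$ runs through the $\FF$-orbits. The summand $H^{\circ}_{\FF}$ is a Hopf subalgebra, and each $H^{\circ}_{\OO}$ is a left $H^{\circ}_{\FF}$-module.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) By (\ref{adj}), $\Ext^1_H(k,N\otimes M^{\ast})\neq0$. So $N\otimes M^{\ast}$ has a composition factor $Y\in\LL(H)\subseteq\FF$. If $M\in\FF$, then $Y\in N\FF$, and so $N\in\FF$ by Lemma \ref{partition}(2). If $N\in\FF$, then $Y\in\FF M^{\ast}$, so $M^{\ast}\in\FF$ by Lemma \ref{partition}(1), and $M\in\FF$. This shows that there are no non-split extensions, in either order, between a member of $\FF$ and a simple module outside $\FF$.

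Consequently every finite dimensional module is the direct sum of a module with all composition factors in $\FF$ and a module with none in $\FF$. Returning to arbitrary $M$ and $N$ as in (1), we see that $N\otimes M^{\ast}$ has a simple \emph{submodule} $Y'\in\FF$. By (\ref{adj}), $N$ is a quotient of $Y'\otimes M$.

(2) Two simple modules in a block are joined by a chain of non-split extensions, so (1) applies.

(3) By (2), $H^{\circ}$ is the sum of the $H^{\circ}_{\OO}$. The sum is direct because finite dimensional modules with no common composition factor have comaximal annihilators. A product of matrix coefficients of $U$ and $V$ is a matrix coefficient of $U\otimes V$, and the antipode of $H^{\circ}$ takes coefficients of $U$ to coefficients of $U^{\ast}$. The remaining claims follow.
\end{proof}

\section{Finiteness of the orbits over $\Fpbar$}\label{finite}

\subsection{A lemma on permutation groups}
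Over $\Fpbar$ there are only finitely many simple modules defined over a given finite field. The difficulty is that the composition factors of iterated tensor products might need larger and larger fields. To exclude this we use the following theorem \cite[Theorem 3]{BL}; see also \cite{Sch}.

\begin{Thm}\label{BL}
Let $U$ be a subgroup of a group $\Gamma$, and suppose that the indices $[U:U\cap gUg^{-1}]$, for $g\in\Gamma$, have a finite upper bound. Then $\Gamma$ has a normal subgroup $U_0$ commensurable with $U$; that is, $U\cap U_0$ has finite index in both $U$ and $U_0$.
\end{Thm}

\begin{Lem}\label{graph}
Let a group $\Gamma$ act on a directed graph $X$. Suppose that finitely many arrows leave each vertex, and that each vertex can be reached from any other by a directed path. Let $G$ be a normal subgroup of $\Gamma$ with finitely many orbits on the vertices, and suppose there is an integer $b$ with $|G_xy|\leq b$ for all vertices $x,y$, where $G_x$ is the stabiliser of $x$. If $\gamma\in\Gamma$ fixes a vertex, then some positive power of $\gamma$ fixes every vertex.
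\end{Lem}

\begin{proof}
Let $\gamma x_0=x_0$ and put $U=G_{x_0}$. Each conjugate of $U$ in $\Gamma$ has the form $G_y$, and $[U:U\cap G_y]\leq b$. So Theorem \ref{BL} gives a normal subgroup $U_0$ of $\Gamma$ commensurable with $U$. Intersecting with $G$, we may assume that $U_0\subseteq G$. Every $G_y$ is commensurable with $U$, and hence with $U_0$. Therefore $G_y$ has finite image in $G/U_0$, and the orbit $U_0y$ is finite. The size of $U_0y$ depends only on the $G$-orbit of $y$, so it is bounded by some integer $b'$.

Let $X_r$ be the finite set of vertices which can be reached from $x_0$ by at most $r$ arrows. It is stable under $\gamma$. Choose $r$ so that $X_r$ meets every $G$-orbit, and put
$$E\;:=\;\{g\in G: gX_r\cap X_{r+1}\neq\emptyset\}.$$
Then $E$ is stable under conjugation by $\gamma$. It is a finite union of cosets $gG_y$, so its image in $G/U_0$ is finite.

We claim that $E$ generates $G$. Let $G'=\langle E\rangle$. Since $X_{r+1}\subseteq EX_r$, every arrow starting in $G'X_r$ ends in $G'X_r$. So $G'X_r$ contains all the vertices. Given $g\in G$, write $gx_0=g'y$ with $g'\in G'$ and $y\in X_r$. Then $g'^{-1}g\in E$, and the claim follows.

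Hence some positive power $\delta$ of $\gamma$ fixes $X_r$ pointwise and acts trivially on $G/U_0$ by conjugation. Any vertex has the form $x=gy$ with $g\in G$ and $y\in X_r$, and then $\delta x=\delta g\delta^{-1}y\in U_0x$. Thus $\delta$ preserves each $U_0$-orbit, and $\delta^{b'!}$ fixes every vertex.
\end{proof}

\subsection{Generic modules}\label{generic}
For the rest of \S\ref{finite}, let $k=\Fpbar$ and fix a finite subset $\mathcal{X}$ of $\Irr H$. Let $c_1,\dots,c_m$ be a basis of a finite dimensional subcoalgebra which generates $H$ as an algebra. We describe a finite dimensional module by the matrices of $c_1,\dots,c_m$. Choose $q$ so large that:
\begin{enumerate}
\item[(a)] each $\Delta(c_i)$ is an $\mathbb{F}_q$-linear combination of the $c_j\otimes c_l$;
\item[(b)] each $S(c_i)$ is an $\mathbb{F}_q$-linear combination of words in the $c_j$;
\item[(c)] for each $n\leq D$, the conditions for an $m$-tuple of $n\times n$ matrices to define a module are equivalent to polynomial equations over $\mathbb{F}_q$;
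\item[(d)] the trivial module and the members of $\mathcal{X}$ are given by matrices over $\mathbb{F}_q$.
\end{enumerate}
Condition (c) can be met because, by Hilbert's basis theorem, finitely many equations over $k$ suffice for each $n$.

For a prime ideal $P$ of $H$, let $L_P$ be the centre of $Q(H/P)$. Let $d$ be the largest transcendence degree over $k$ of these fields, and let $\Omega$ be an algebraic closure of $k(t_1,\dots,t_d)$. Put
$$\Sigma\;:=\;\Aut(\Omega/\mathbb{F}_q),\qquad\Sigma_0\;:=\;\Aut(\Omega/k).$$
Then $\Sigma$ preserves $k$, so $\Sigma_0$ is normal in $\Sigma$. The group $\Sigma$ acts on tuples of matrices entry by entry. By (c) it permutes $\Irr H_{\Omega}$. By (a) it respects tensor products, and hence their composition factors and simple quotients. Moreover $\Sigma$ preserves $\Irr H$, and $\Sigma_0$ fixes $\Irr H$ pointwise.

If $M$ and $M'$ are non-isomorphic simple modules, $H_{\Omega}$ maps onto $\End_{\Omega}M\times\End_{\Omega}M'$. This algebra has dimension at most $2D^2$, so it is spanned by the words of length at most $2D^2$ in the $c_i$. Therefore
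\begin{equation}\label{traces}
\text{the traces of the words of length at most }2D^2\text{ determine }M.
\end{equation}
Let $K(M)$ be the subfield of $\Omega$ generated over $k$ by the traces on $M$ of all words. Then $K(\sigma M)=\sigma K(M)$ for $\sigma\in\Sigma$, and the stabiliser of $M$ in $\Sigma_0$ is $\Aut(\Omega/K(M))$. Call $M$ \emph{generic} if $\Omega$ is algebraic over $K(M)$.

\begin{Lem}\label{genlem}
Keep the notation just introduced.
\begin{enumerate}
\item Generic modules exist, are permuted by $\Sigma$, and form finitely many $\Sigma_0$-orbits.
\item Let $\FF\subseteq\Irr H$ be closed, let $M\in\Irr H_{\Omega}$ and let $M'\in\FF M$. The orbit of $M'$ under the stabiliser of $M$ in $\Sigma_0$ has at most $D^2$ elements. If $M$ is generic, so is $M'$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $M\in\Irr H_{\Omega}$, with annihilator $P$ in $H$. Since $H/P$ spans $\End_{\Omega}M$, the ideal $P$ is prime and the centre of $H/P$ acts by scalars. This gives a $k$-embedding $\iota:L_P\to\Omega$ and an isomorphism $\Omega\otimes_{L_P}Q(H/P)\cong\End_{\Omega}M$. So $M$ is determined by the pair $(P,\iota)$, and conversely each such pair defines a simple module.

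Traces on $M$ are images under $\iota$ of reduced traces. If $z$ is central in $H/P$ and $\tr_M(h)\neq0$, then $\iota(z)=\tr_M(zh)/\tr_M(h)$. Hence $K(M)=\iota(L_P)$, and $M$ is generic exactly when $L_P$ has transcendence degree $d$. Such primes exist. They are minimal by Theorem \ref{facts}(3), so they are finite in number. For each of them $\Sigma_0$ is transitive on the embeddings $\iota$. Finally, $\Sigma$ preserves genericity because $K(\sigma M)=\sigma K(M)$.

(2) Let $M'$ be a composition factor of $Y\otimes M$, with $Y\in\FF$. The stabiliser of $M$ in $\Sigma_0$ fixes $Y$, so it permutes the composition factors of $Y\otimes M$, of which there are at most $D^2$. By Lemma \ref{partition} we may interchange $M$ and $M'$. So every trace on $M$ has a finite orbit under $\Aut(\Omega/K(M'))$, and is therefore algebraic over $K(M')$. The last claim follows.
\end{proof}

\subsection{Finite closed sets}

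\begin{Thm}\label{torsion}
If $k=\Fpbar$, every finite subset $\mathcal{X}$ of $\Irr H$ is contained in a finite closed subset.
\end{Thm}

\begin{proof}
Use the notation of \S\ref{generic}. Let $\FF_0$ be the finite set of members of $\Irr H$ which can be given by matrices over $\mathbb{F}_q$. It contains $\mathcal{X}$ and $k$, it is fixed pointwise by $\Sigma$, and by (b) it is permuted by $Y\mapsto Y^{\ast}$. Let $\FF$ be the set of composition factors of tensor products of members of $\FF_0$. Then $\FF$ is closed and $\Sigma$-stable, so $\Sigma$ permutes the $\FF$-orbits in $\Irr H_{\Omega}$. We show that $\FF$ is finite.

Fix a generic module $M_0$, and let $\phi\in\Sigma$ be the map $x\mapsto x^q$. By Lemma \ref{genlem}(1), some element $\gamma=\sigma\phi^j$, with $\sigma\in\Sigma_0$ and $j\geq1$, fixes $M_0$.

Make $X=\FF M_0$ into a directed graph, with an arrow $M\to M'$ when $M'$ is a composition factor of $Y\otimes M$ for some $Y\in\FF_0$. Finitely many arrows leave each vertex. By Lemma \ref{partition} and the definition of $\FF$, each vertex can be reached from any other. Let $\Gamma$ be the stabiliser of the set $X$ in $\Sigma$, and let $G=\Gamma\cap\Sigma_0$. Then $\Gamma$ acts on the graph and contains $\gamma$.

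All the vertices are generic, by Lemma \ref{genlem}(2). An element of $\Sigma_0$ which sends one vertex to another stabilises $X$, so $G$ has finitely many orbits on $X$ by Lemma \ref{genlem}(1). By Lemma \ref{genlem}(2), the last hypothesis of Lemma \ref{graph} holds with $b=D^2$. Hence some positive power $\delta$ of $\gamma$ fixes $X$ pointwise.

Let $Y\in\FF$, and choose a simple quotient $M$ of $Y\otimes M_0$. Both $M_0$ and $M$ are fixed by $\delta$, so $M$ is a quotient of $(\delta^iY)\otimes M_0$ for every $i$. By (\ref{adj}), all the modules $\delta^iY$ embed in $M\otimes M_0^{\ast}$. There are thus at most $D^2$ of them, and $Y$ is fixed by $\delta^{(D^2)!}$.

This automorphism acts on $k$ as a positive power of $\phi$, which does not depend on $Y$. So the traces of all words on all members of $\FF$ lie in one finite field. By (\ref{traces}), $\FF$ is finite.
\end{proof}

\section{The subalgebra $Z_{\FF}$}\label{central}

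Throughout this section $k$ is any algebraically closed field of characteristic $p>0$, and $\FF$ is a \emph{finite} closed subset of $\Irr H$ containing $\LL(H)$. Every $\FF$-orbit is then finite. A central element of $H$ acts on each simple module by a scalar. We write $Z_{\FF}$ for the algebra of central elements for which this scalar is constant on $\FF$-orbits.

\subsection{Averaging over an orbit}\label{average}
Let $[V]$ denote the class of a finite dimensional module in the Grothendieck ring of such modules, tensored with $\mathbb{Q}$. For $V\neq0$ put $\overline{V}=[V]/\dim V$.

\begin{Lem}\label{regular}
There is a finite dimensional module $B$, having $k$ as a direct summand, with the following property. If $V\neq0$ is finite dimensional and has all its composition factors in one $\FF$-orbit $\OO$, then $[B\otimes V]/\dim V$ depends only on $\OO$.
\end{Lem}

\begin{proof}
For an orbit $\OO$, let $\Pi_{\OO}$ be the set of rational convex combinations of the elements $\overline{M}$, for $M\in\OO$. Then $\overline{V}\in\Pi_{\OO}$ for $V$ as in the statement, and $\Pi_{\FF}\Pi_{\OO}\subseteq\Pi_{\OO}$. Let $\xi=|\FF|^{-1}\sum_{Y\in\FF}\overline{Y}$. Left multiplication by $\xi$ acts on $\Pi_{\OO}$ through a rational stochastic matrix, whose entries are all positive by Lemma \ref{partition}. By Perron's theorem it has exactly one fixed point $\beta_{\OO}$, and the coordinates of $\beta_{\OO}$ are positive.

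Now $\beta_{\FF}\overline{V}$ lies in $\Pi_{\OO}$ and is fixed by $\xi$, so it equals $\beta_{\OO}$. Take $B$ to be a semisimple module whose class is a positive multiple of $\beta_{\FF}$.
\end{proof}

\begin{Def}\label{Phi}
Put $e=D!$. For $h\in H$ and $M\in\Irr H$, let $\Phi_h(M)\in k[t]$ be the characteristic polynomial of $h$ on the direct sum of $e/\dim M$ copies of $B\otimes M$.
\end{Def}

This polynomial is monic of degree $e\dim B$. By Lemma \ref{regular} it depends only on the orbit $\FF M$. It can be computed with $M$ replaced by any non-zero module of dimension at most $D$ whose composition factors lie in that orbit. Since $M$ is a summand of $B\otimes M$, the action of $h$ on $M$ is a root of $\Phi_h(M)$.

\subsection{From functions to central elements}
Fix $h\in H$ and an integer $i$, and let $f(M)$ be the coefficient of $t^i$ in $\Phi_h(M)$. So $f:\Irr H\to k$ is constant on $\FF$-orbits. We first show that $f$ comes from the centre of a small enlargement of each prime factor of $H$.

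\begin{Lem}\label{prime}
Let $R$ be a prime factor algebra of $H$, with $C$ and $T$ as in Theorem \ref{facts}(4). Every simple $T$-module is simple as an $H$-module, and there is $c\in C$ which acts on each simple $T$-module $M$ as the scalar $f(M)$.
\end{Lem}

\begin{proof}
A simple $T$-module is killed by a maximal ideal $\nn$ of $C$. Since $T=RC$ and $C=k+\nn$, the finite dimensional algebra $T/\nn T$ is a factor of $H$. This proves the first claim.

We next show that $T/\nn T$ has only one block. The $\nn$-adic completion $\widehat{C}$ is a domain, because $C$ is an integrally closed affine domain \cite[Ch.~VIII, \S13]{ZS}. The algebra $\widehat{T}=\widehat{C}\otimes_CT$ is torsion free over $\widehat{C}$, so it is an order in a central simple algebra over the fraction field of $\widehat{C}$. Its only central idempotents are therefore $0$ and $1$. A central idempotent of $T/\nn T$ lifts to an idempotent $u\in\widehat{T}$. Then $u\widehat{T}(1-u)=\nn\,u\widehat{T}(1-u)$, which is zero by Nakayama's lemma, and similarly $(1-u)\widehat{T}u=0$. So $u$ is central, as required. By Theorem \ref{decomp}(2), the simple $T/\nn T$-modules lie in one $\FF$-orbit.

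Let $\overline{L}$ be an algebraic closure of the fraction field $L$ of $C$, and write $\overline{L}\otimes_LQ(R)=\End_{\overline{L}}V$. Then $n:=\dim V\leq D$. Let $\chi$ be the characteristic polynomial of $h$ on $B\otimes_kV$. It is the reduced characteristic polynomial of the image of $\Delta(h)$ in $\End_k(B)\otimes_kT$. Its coefficients thus lie in $L$ and are integral over $C$, so $\chi\in C[t]$. Let $c$ be the coefficient of $t^i$ in $\chi^{e/n}$.

Given $\nn$, extend the map $C\to C/\nn=k$ to a $k$-valued place of $\overline{L}$, with valuation ring $\mathcal{V}$. The $\mathcal{V}$-span of the $T$-translates of a basis of $V$ is a finitely generated torsion free $\mathcal{V}$-module, so it is free of rank $n$. Its reduction modulo the maximal ideal of $\mathcal{V}$ is a $T/\nn T$-module $V_0$ of dimension $n$. The characteristic polynomial of $h$ on $B\otimes V_0$ is $\chi$ modulo $\nn$. By the previous paragraph and the remarks after Definition \ref{Phi}, $\chi^{e/n}$ reduces to $\Phi_h(M)$ for every simple $T/\nn T$-module $M$. So $c$ acts on $M$ as $f(M)$.
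\end{proof}

Say that $z\in H$ \emph{represents} a function $f':\Irr H\to k$ \emph{modulo} an ideal $I$ if $z$ acts as the scalar $f'(M)$ on every simple $H/I$-module $M$.

\begin{Prop}\label{represent}
Let $f$ be as above.
\begin{enumerate}
\item For every ideal $I$ of $H$, some power $f^q$ is represented modulo $I$.
\item Some power $f^q$ is represented modulo $0$ by an element of $Z_{\FF}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $I$ be a maximal counterexample. Then $I$ is proper, and it is semiprime because $H/I$ and $H/\sqrt{I}$ have the same simple modules.

Suppose first that $I$ is not prime. Write $I=I_1\cap I_2$, with $I_1$ and $I_2$ semiprime and strictly larger than $I$. For a suitable $q$ there are elements $z_j$ representing $f^q$ modulo $I_j$, for $j=1,2$. By Theorem \ref{facts}(5), $z_1$ is central modulo $I_1$, and $z_1-z_2$ is nilpotent modulo $I_1+I_2$. So for large $q'$ we have $z_1^{q'}-z_2^{q'}=a_1+a_2$ with $a_j\in I_j$. Every simple $H/I$-module is killed by $I_1$ or by $I_2$. Hence $z_1^{q'}-a_1=z_2^{q'}+a_2$ represents $f^{qq'}$ modulo $I$, a contradiction.

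So $R=H/I$ is prime. Take $T$ and $c$ from Lemma \ref{prime}, and a non-zero ideal $J$ of $T$ contained in $R$. By the maximality of $I$, some $z\in R$ acts as $f(M)^q$ on each simple $R/J$-module $M$. By Lemma \ref{prime}, $c^q-z$ kills all simple $T/J$-modules, so it is nilpotent modulo $J$. Since $c$ is central, for large $q'$
$$w\;:=\;c^{qq'}\;\in\;z^{q'}+J\;\subseteq\;R.$$

Let $M$ be a simple $R$-module. If $JM=0$, then $w$ acts on $M$ as $z^{q'}$ does, namely as $f(M)^{qq'}$. If $JM\neq0$, then $JM=M$ and no non-zero element of $M$ is killed by $J$. So the rule $x(jv)=(xj)v$, for $x\in T$, $j\in J$ and $v\in M$, is well defined and extends the action of $R$ to $T$. By Lemma \ref{prime}, $w$ again acts as $f(M)^{qq'}$. This contradicts the choice of $I$.

(2) By (1), some $z\in H$ represents a power $f^q$ modulo $0$. Then $z$ is central modulo the nilpotent radical $\mathfrak{N}$ of $H$. It is enough to show that if $z$ is central modulo $\mathfrak{N}^j$, where $j\geq1$, then some $z^{q'}$ is central modulo $\mathfrak{N}^{j+1}$.

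Put $R=H/\mathfrak{N}^{j+1}$ and $J=\mathfrak{N}^j/\mathfrak{N}^{j+1}$. Then $J^2=0$ and $(\ad z)(R)\subseteq J$, so the restriction $\theta$ of $\ad z$ to $J$ is an endomorphism of $R$-bimodules. We claim that $\theta$ is nilpotent.

Suppose not. As $J$ is a finitely generated left $R$-module, the localisation $J[\theta^{-1}]$ is a non-zero finitely generated module over the affine PI algebra $R\otimes k[t^{\pm1}]$, with $t$ acting as $\theta$. It has a simple quotient, on which $t$ acts as some $\mu\in k^{\times}$. Therefore the ideal $J'=(\theta-\mu)J$ is strictly contained in $J$. By Theorem \ref{facts}(6), $R/J'$ has a finite dimensional factor $R'$ in which the image of $J$ is non-zero. So $\ad z$ has the eigenvalue $\mu$ on $R'$.

On the other hand, $f$ is constant on the simple modules in each block of $R'$, by Theorem \ref{decomp}(2). In each block, then, $z$ is a scalar plus a nilpotent element, and $\ad z$ is nilpotent on $R'$. This contradiction proves the claim. It follows that $\ad(z^{q'})=(\ad z)^{q'}$ vanishes on $R$ for large $q'$.
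\end{proof}

\subsection{Finiteness over $Z_{\FF}$}

\begin{Thm}\label{overZ}
Let $k$ have characteristic $p>0$, and let $\FF$ be a finite closed subset of $\Irr H$ containing $\LL(H)$.
\begin{enumerate}
\item $H$ is a finite $Z_{\FF}$-module, and $Z_{\FF}$ is affine.
\item Every finite subset of $H^{\circ}_{\FF}$ lies in a finite dimensional Hopf subalgebra of $H^{\circ}$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $h\in H$, and write $\Phi_h(M)=\sum_{i=0}^{r}f_i(M)t^i$, where $f_r=1$. By Proposition \ref{represent}(2) there are a single $q$ and elements $z_i\in Z_{\FF}$, with $z_r=1$, such that $z_i$ represents $f_i^q$ modulo $0$. On a simple module $M$, the element $\sum_iz_ih^{qi}$ acts as the $q$th power of $\Phi_h(M)$ evaluated at $h$, which is zero. So this element is nilpotent, and $h$ is integral over $Z_{\FF}$. Now apply Theorem \ref{facts}(2).

(2) The given functionals are linear combinations of matrix coefficients of one finite dimensional module $V$ with composition factors in $\FF$. Let $I$ be the annihilator of $V$, and let $z\in Z_{\FF}$. The simple modules of the affine noetherian PI algebra $(H/I)\otimes H$ have the form $Y\otimes M$, with $Y\in\FF$ and $M\in\Irr H$. On such a module, the only eigenvalue of $\Delta(z)$ is the scalar by which $z$ acts on $M$. So $(\Delta(z)-1\otimes z)^{D^2}$ kills all these modules, and $\Delta(z)-1\otimes z$ is nilpotent modulo $I\otimes H$. Since $1\otimes z$ is central, for large $q$
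\begin{equation}\label{coinv}
\Delta(z^q)\;\equiv\;1\otimes z^q\pmod{I\otimes H}.
\end{equation}

Choose $q$ so that (\ref{coinv}) holds for all members $z$ of a finite generating set of $Z_{\FF}$, and let $Z'$ be the algebra generated by their $q$th powers. By (1), $H$ is a finite $Z'$-module. By (\ref{coinv}), each $y\in Z'$ acts on $V\otimes U$ as $1\otimes y$, for every module $U$. Starting from $U=k$, induction shows that $y$ acts on all tensor powers of $V$ as $\epsilon(y)$. So these are all modules over the finite dimensional algebra $H/(Z'\cap H^+)H$. Their matrix coefficients therefore span a finite dimensional subbialgebra of $H^{\circ}$. Finally, a finite dimensional subbialgebra of a Hopf algebra is a Hopf subalgebra.
\end{proof}

\section{$H$ and $H^{\circ}$ in positive characteristic}\label{final}

The results of \S\S\ref{dual}--\ref{central} combine as follows. In particular, this proves Theorem \ref{main}(1),(2).

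\begin{Thm}\label{full}
Let $H$ be an affine noetherian PI Hopf algebra over an algebraically closed field $k$ of characteristic $p>0$.
\begin{enumerate}
\item If $H$ satisfies $\FinLink$, then $H$ is a finite module over its centre, and the centre is affine.
\item $H$ satisfies $\FinLink$ if and only if some Hopf ideal of finite codimension annihilates every member of $\LL(H)$.
\item If $k=\Fpbar$, then $H$ satisfies $\FinLink$. Moreover, every finite subset of $H^{\circ}$ lies in a finite dimensional Hopf subalgebra, and the Hopf ideals of finite codimension in $H$ have intersection zero.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) This follows from Theorems \ref{overZ}(1) and \ref{facts}(2).

(2) The simple modules of a finite dimensional quotient Hopf algebra form a finite closed set. Conversely, assume $\FinLink$ and apply Theorem \ref{overZ}(2) to the matrix coefficients of the members of $\LL(H)$. The annihilator in $H$ of the resulting Hopf subalgebra is the required Hopf ideal.

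(3) Lemma \ref{links} and Theorem \ref{torsion} give $\FinLink$. They also show that any finite subset of $H^{\circ}$ lies in $H^{\circ}_{\FF}$ for some finite closed set $\FF$ containing $\LL(H)$, so Theorem \ref{overZ}(2) applies. The last claim follows, because $H^{\circ}$ separates the elements of $H$ by Theorem \ref{facts}(6).
\end{proof}

We have not been able to decide whether the converse of (1) holds.

\begin{Qtn}
If an affine noetherian Hopf algebra is a finite module over its centre, must it satisfy $\FinLink$?
\end{Qtn}

\section{Examples}\label{examples}

There are two ways for Theorem \ref{full} to fail over other fields. The orbits may be infinite, or, in characteristic 0, there may be no way to remove a nilpotent commutator by taking powers. Both occur for prime algebras.

\subsection{Clifford algebras}\label{clifford}
Suppose first that $k$ does not have characteristic 2. Let $R$ be the $k[z]$-algebra generated by $a,b,c,g$ with relations
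$$a^2=b^2=0,\qquad ab+ba=c^2=z,\qquad g^2=1,$$
all other pairs of distinct generators anticommuting. This is the Clifford algebra of a quadratic form in four variables, so it is free of rank 16 over $k[z]$. The form is non-degenerate over $k(z)$. Hence $k(z)\otimes_{k[z]}R$ is central simple, and $R$ is prime.

Make $g$ group-like and $z$ primitive, and put
$$\Delta(v)=v\otimes1+g\otimes v,\qquad\epsilon(v)=0,\qquad S(v)=-gv$$
for $v\in\{a,b,c\}$. Since $g$ anticommutes with $a$, $b$ and $c$, the elements $v^2$ and $vw+wv$ are primitive for all $v,w\in\{a,b,c\}$. It follows that the relations are respected and that $R$ is a Hopf algebra. It is the bosonisation of the enveloping algebra of a Lie superalgebra with even part $kz$.

In characteristic 2, omit $c$ and put $g=1$. Then $R$ is free of rank 4 over $k[z]$, with $k(z)\otimes_{k[z]}R\cong M_2(k(z))$. It is again a prime Hopf algebra, now with $a$, $b$ and $z$ primitive.

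\subsection{Infinite orbits}
Suppose that $k$ is not algebraic over a finite field. Then there is $\lambda\in k^{\times}$ which is not a root of unity. Let $\tau$ be the Hopf automorphism of $R$ which sends $a$ to $\lambda a$ and $b$ to $\lambda^{-1}b$, and fixes $c$, $g$ and $z$. Let $H$ be the skew Laurent algebra $R[t^{\pm1};\tau]$, a Hopf algebra with $t$ group-like. The next result proves Theorem \ref{main}(3).

\begin{Prop}
$H$ is a prime affine noetherian PI Hopf algebra of Gelfand-Kirillov dimension two. It is not a finite module over any commutative subalgebra stable under the left adjoint action. In particular it is not a finite module over its centre.
\end{Prop}

\begin{proof}
A skew Laurent extension of a prime ring is prime \cite[Theorem 1.2.9]{MR}. Also $H$ is free of finite rank, on each side, over the commutative algebra $k[z,t^{\pm1}]$. So it is affine, noetherian and PI, of Gelfand-Kirillov dimension two.

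Factoring out $b$ and $c$ gives a quotient Hopf algebra $H'=\Lambda\oplus a\Lambda$, where $\Lambda=k[t^{\pm1}]\otimes k\langle g\rangle$ is commutative and reduced. In $H'$ we have $a^2=0$ and $fa=af^{\sigma}$ for $f\in\Lambda$. Here $\sigma$ is the automorphism of $\Lambda$ with $t^{\sigma}=\lambda t$ and $g^{\sigma}=-g$. As $\lambda$ is not a root of unity, $\sigma$ fixes only the scalars.

Suppose that $H$ is finite over a commutative subalgebra stable under the left adjoint action, and let $A$ be the image of this subalgebra in $H'$. Since $H'/a\Lambda\cong\Lambda$ is infinite dimensional, $A$ contains an element $w=f+af'$ with $f,f'\in\Lambda$ and $f\notin k$. Put $\varphi=f-f^{\sigma}\neq0$. Then $A$ contains
$$(\ad_{\ell}a)(w)\;=\;aw-gwga\;=\;a\varphi.$$
But $(a\varphi)w-w(a\varphi)=a\varphi^2\neq0$, a contradiction.
\end{proof}

\subsection{Finite orbits in characteristic 0}\label{unipotent}
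Let $k$ have characteristic 0, and let $R$ be as in \S\ref{clifford}. The assignments
$$\delta(b)=c,\qquad\delta(c)=-2a,\qquad\delta(a)=\delta(g)=\delta(z)=0$$
respect the relations; for example, $\delta(bc+cb)=2c^2-2(ab+ba)=0$. They define a locally nilpotent derivation of $R$ with $\Delta\delta=(\delta\otimes\mathrm{id}+\mathrm{id}\otimes\delta)\Delta$. So the Ore extension $H=R[s;\delta]$ is a Hopf algebra with $s$ primitive.

\begin{Prop}
$H$ is a prime affine noetherian PI Hopf algebra of Gelfand-Kirillov dimension two which satisfies $\FinLink$. It is not a finite module over its centre.
\end{Prop}

\begin{proof}
As before, $H$ is prime by \cite[Theorem 1.2.9]{MR}, and it is free of finite rank over $k[z,s]$. Let $\mathfrak{a}$ be the ideal generated by $a$, $b$ and $c$. It contains $z$ and is nilpotent modulo $zH$, and $H/\mathfrak{a}=k[s]\otimes k\langle g\rangle$.

Let $Y\in\LL(H)$. The central element $z$ kills $k$, so it kills $Y$, and hence $\mathfrak{a}Y=0$. Since $\ad s$ is locally nilpotent, the generalised eigenspaces of $s$ in a finite dimensional module are submodules. So $s$ also kills $Y$. Thus $Y$ is a module over the quotient Hopf algebra $k\langle g\rangle$, and $\FinLink$ holds.

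The bimodule $\mathfrak{a}/\mathfrak{a}^2$ is a free right $H/\mathfrak{a}$-module with basis $a,b,c$. In it, $f(s)c=cf(s)-2af'(s)$ for every polynomial $f$ with derivative $f'$. Suppose that a central element of $H$ has image $f_0(s)+f_1(s)g$ in $H/\mathfrak{a}$. Comparing its left and right actions on $c$ gives
$$c\,(f_0-f_1g)-2a\,(f_0'-f_1'g)\;=\;c\,(f_0+f_1g).$$
So $f_1=0$ and $f_0'=0$. The centre of $H$ therefore maps to $k$ in the infinite dimensional algebra $H/\mathfrak{a}$, and $H$ is not a finite module over it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A.Z. Anan'in, \emph{Representability of Noetherian finitely generated algebras}, Arch. Math. 59 (1992), 1--5.

\bibitem{BL} G.M. Bergman \& H.W. Lenstra, Jr., \emph{Subgroups close to normal subgroups}, J. Algebra 127 (1989), 80--97.

\bibitem{BW} A. Braun \& R.B. Warfield, Jr., \emph{Symmetry and localization in Noetherian prime PI rings}, J. Algebra 118 (1988), 322--335.

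\bibitem{Br98} K.A. Brown, \emph{Representation theory of Noetherian Hopf algebras satisfying a polynomial identity}, Contemp. Math. 229 (1998), 49--79.

\bibitem{Br07} K.A. Brown, \emph{Noetherian Hopf algebras}, arXiv:0709.2334.

\bibitem{BC} K.A. Brown \& M. Couto, \emph{Affine commutative-by-finite Hopf algebras}, J. Algebra 573 (2021), 56--94.

\bibitem{BCJ} K.A. Brown, M. Couto \& A. Jahn, \emph{The finite dual of commutative-by-finite Hopf algebras}, arXiv preprint, May 2021.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych \& V. Ostrik, \emph{Tensor Categories}, Math. Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem{GL} S. Gelaki \& E.S. Letzter, \emph{An affine PI Hopf algebra not finite over a normal commutative Hopf subalgebra}, Proc. Amer. Math. Soc. 131 (2003), 2673--2679.

\bibitem{Go} K.R. Goodearl, \emph{Noetherian Hopf algebras}, Glasgow Math. J. 55A (2013), 75--87.

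\bibitem{HTWZ} H. Huang, X. Tang, X. Wang \& J.J. Zhang, \emph{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

\bibitem{Ko} J. Koll\'ar, \emph{Quotients by finite equivalence relations}, in Current Developments in Algebraic Geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012, 227--256.

\bibitem{MR} J.C. McConnell \& J.C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, 1987.

\bibitem{Sch} G. Schlichting, \emph{Operationen mit periodischen Stabilisatoren}, Arch. Math. 34 (1980), 97--99.

\bibitem{Sk04} S. Skryabin, \emph{Invariants of finite Hopf algebras}, Adv. Math. 183 (2004), 209--239.

\bibitem{Sk06} S. Skryabin, \emph{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra 306 (2006), 622--633.

\bibitem{SSW} L.W. Small, J.T. Stafford \& R.B. Warfield, Jr., \emph{Affine algebras of Gelfand-Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. 97 (1985), 407--414.

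\bibitem{SZ} J.T. Stafford \& J.J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra 168 (1994), 988--1026.

\bibitem{WZ} Q.-S. Wu \& J.J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003), 1043--1066.

\bibitem{ZS} O. Zariski \& P. Samuel, \emph{Commutative Algebra}, Vol. II, Van Nostrand, 1960.

\end{thebibliography}
\end{document}
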